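\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LR}{\mathcal{LR}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Ex}{\mathbb{E}}

\title{An LP rounding 1.9-approximation algorithm for\\ duo-preservation string mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\em maximum duo-preservation string mapping} ({\sc Max-Duo}) problem,
the letters of a string are to be mapped to those of a permuted copy so that as many pairs of consecutive letters as possible stay together.
Local search gives the approximation ratios $35/12$ (Xu {\it et al.}, 2017) and $2+\epsilon$ (Dudek {\it et al.}, 2017),
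and the latter is the best one known.
We present a deterministic polynomial-time $1.9$-approximation,
which also works for the more general {\em maximum compatible bipartite matching} problem.
The algorithm rounds a strengthened configuration linear program, and its ratio is established by an amortization between adjacent duos.
Two families of instances show that the random rounding can lose a factor of $1.857$,
and a factor approaching $2$ if the strengthening is omitted.

\medskip\noindent
{\bf Keywords:} Approximation algorithm, duo-preservation string mapping, configuration LP, randomized rounding, amortized analysis
\end{abstract}

\section{Introduction}
Let $A=(a_1,\ldots,a_n)$ and $B=(b_1,\ldots,b_n)$ be two strings in which every letter occurs equally often.
In the {\em minimum common string partition} ({\sc MCSP}) problem, one cuts $A$ into the fewest pieces that can be reassembled into $B$.
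The problem arises in genome comparison and in text compression.
Goldstein {\it et al.}~\cite{GKZ04} showed that it is APX-hard even if no letter occurs more than twice in a string,
and an $O(\log n\log^* n)$-approximation follows from the work of Cormode and Muthukrishnan~\cite{CM07}.

Two consecutive letters of a string form a {\em duo}, and a duo is {\em preserved} if no cut separates its letters.
A common partition with $m$ pieces thus preserves $n-m$ duos.
Chen {\it et al.}~\cite{CCS14} proposed to maximize this number,
which defines the {\em maximum duo-preservation string mapping} ({\sc Max-Duo}) problem.
They used linear programming to obtain a $k^2$-approximation for $k$-{\sc Max-Duo},
the special case where no letter occurs more than $k$ times in a string.

The first constant ratio, $4$, is due to Boria {\it et al.}~\cite{BKL14}, who also proved APX-hardness.
Their algorithm goes through a graph problem that contains {\sc Max-Duo},
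the {\em maximum compatible bipartite matching} ({\sc MCBM}) problem (see Section~\ref{sec2}).
The ratio was lowered to $3.5$ by Boria {\it et al.}~\cite{BCC16} using local search, and to $3.25$ by Brubach~\cite{Bru16} using triplet matching.
Xu {\it et al.}~\cite{XCLL17} reached $35/12<2.917$ for both {\sc MCBM} and {\sc Max-Duo} with a local search that exchanges up to five edges at a time.
Dudek {\it et al.}~\cite{DGO17} first extract long common pieces greedily and then run a local search on the remainder.
This yields a $(2+\epsilon)$-approximation for both problems, and to our knowledge it has not been improved since 2017.

Ratios below $2$ are known in special cases.
There is a $(1.4+\epsilon)$-approximation for $2$-{\sc Max-Duo}~\cite{XCL17b},
and an approximation scheme for alphabets of constant size~\cite{BGPM21}.
When the two strings have no common substring of length three, {\sc Max-Duo} is a $4$-set packing problem,
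for which Cygan~\cite{Cyg13} gave a $(5/3+\epsilon)$-approximation.

In this paper we give a deterministic $1.9$-approximation for the unrestricted {\sc MCBM} and {\sc Max-Duo} problems.
The basic idea is to cut $A$ into {\em windows} of constant length,
and to let a linear program (LP) choose, for each window, a probability distribution over the ways of mapping it into $B$.
When the windows draw from their distributions independently, all the conflicts lie along $B$,
and we resolve them by giving priority either to the odd or to the even duos of $B$.
A duo without priority needs room on both sides.
A single window can deny this room by always taking one side or the other, and then the ratio can be as bad as $2$.
We deal with such windows in two ways.
A new family of LP constraints limits how often one window can be in the way.
An amortized analysis then shows that a window which is often in the way
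also makes the adjacent duos more likely to be covered, and that this gain pays for enough of the damage.

The general plan of partitioning a line into blocks, solving a configuration LP and rounding the blocks independently
is that of Chuzhoy {\it et al.}~\cite{COR06}, who used it to get below the ratio $2$ for job interval selection.
We place the windows by the shifting technique~\cite{HM85},
our conflict removal is a form of contention resolution~\cite{CVZ14},
and we derandomize by conditional expectations~\cite{Rag88}.
The presentation of the analysis in terms of tokens follows Xu {\it et al.}~\cite{XCLL17}.
LPs built from local distributions also underlie the recent $(1/4+o(1))k$-approximation for $k$-set packing by Hajiaghayi and Mittal~\cite{HM26},
whose rounding is different and is not used here.

Section~\ref{sec2} defines the {\sc MCBM} problem and collects some notation.
Section~\ref{sec3} describes the algorithm, and Section~\ref{sec4} proves its ratio (Theorem~\ref{thm:main}).
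Section~\ref{sec5} gives two lower bounds for the rounding step, and Section~\ref{sec6} lists some open questions.

\section{Preliminaries}
\label{sec2}
An instance of {\sc MCBM} is a bipartite graph $G=(D^A,D^B,E)$ with ordered sides
$D^A=\{d^A_1,\ldots,d^A_{n-1}\}$ and $D^B=\{d^B_1,\ldots,d^B_{n-1}\}$.
We write $e_{i,j}$ for the edge $(d^A_i,d^B_j)$.
Two distinct edges $e_{i,j}$ and $e_{i',j'}$ are {\em parallel} if $i'-i=j'-j\in\{-1,1\}$.
They are {\em compatible} if they are parallel, or if both $|i-i'|\ge 2$ and $|j-j'|\ge 2$.
A {\em compatible matching} is a set of pairwise compatible edges.
The task is to find one of the maximum size, and this size is denoted by $\OPT$.

For an instance of {\sc Max-Duo}, put $e_{i,j}$ into $E$ whenever $(a_i,a_{i+1})=(b_j,b_{j+1})$.
The duos preserved by a common partition form a compatible matching.
Conversely, a compatible matching maps some letters of $A$ injectively to equal letters of $B$.
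As $B$ is a permutation of $A$, this map extends to a bijection between equal letters, and the bijection preserves all the matched duos.
Hence every approximation ratio for {\sc MCBM} carries over to {\sc Max-Duo}~\cite{BKL14,XCLL17}, and from now on we work with {\sc MCBM}.

The indices $j=1,\ldots,n-1$ of $D^B$ are called {\em positions}.
We write $\ee$ for the base of the natural logarithm.
We freely use $\ee^x\ge 1+x$ and the standard estimates
\begin{equation}
\label{eq:std}
x-\frac{x^2}{2}+\frac{x^3}{8}\ \le\ 1-\ee^{-x}\ \le\ \frac{2x}{2+x}\ \le\ x \qquad (0\le x\le 1).
\end{equation}
Let $f(x)=1-(1-x)\ee^{x}$, which increases from $0$ to $1$ on $[0,1]$.
The {\em concentration} of a vector $\mathbf{x}=(x_p)_p$ with entries in $[0,1]$ is
\[
\sigma(\mathbf{x})=1-\prod_p\big(1-f(x_p)\big)=\sum_p f(x_p)\prod_{p'<p}\big(1-f(x_{p'})\big).
\]
The next observation is immediate from the definition.

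\begin{obs}
\label{obs:sigma}
The value $\sigma(\mathbf{x})$ lies in $[0,1]$ and is non-decreasing in every entry of $\mathbf{x}$. Moreover,
\[
\prod_p(1-x_p)=\ee^{-\sum_p x_p}\big(1-\sigma(\mathbf{x})\big).
\]
\end{obs}

\section{An LP rounding algorithm $\LR$}
\label{sec3}
The algorithm has an integer parameter $L\ge 2$.
For a {\em shift} $\delta\in\{0,\ldots,L-1\}$, delete every vertex $d^A_i$ with $i\equiv\delta \pmod L$.
The maximal intervals of remaining vertices of $D^A$ are the {\em windows}.
A {\em configuration} of a window $p$ is a compatible matching, possibly empty, whose edges all have their $D^A$-ends in $p$.
Let $\mcC_p$ be the set of these configurations.
A window has at most $L-1$ vertices, so $|\mcC_p|\le n^{L-1}$.

A configuration {\em covers} the position $j$ if it has an edge at $d^B_j$.
It {\em stops} at $j$ if it covers $j$ but not $j+1$; it may stop at several positions.
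No configuration covers the indices $0$ and $n$.

We describe two operations.
The first computes a distribution on each $\mcC_p$, and the second extracts a compatible matching from one configuration per window.

\subsection{Operation {\sc Relax}}
We use a variable $x_{p,C}\ge 0$ for each window $p$ and each $C\in\mcC_p$, together with the abbreviations
\[
y_{p,j}=\sum_{C \text{ covers } j}x_{p,C},\qquad
s_{p,j}=\sum_{C \text{ stops at } j}x_{p,C},\qquad
w_{p,j}=\sum_{\substack{C \text{ stops at } j-1\\ \text{or covers } j+1}}x_{p,C},
\]
and $y_j=\sum_p y_{p,j}$, $s_j=\sum_p s_{p,j}$.
The operation {\sc Relax} computes an optimal solution of the following LP.
\begin{align}
\text{maximize}\quad & \textstyle\sum_j y_j \notag\\
\text{subject to}\quad
& \textstyle\sum_{C\in\mcC_p}x_{p,C}=1 && \text{for every window } p, \label{lp1}\\
& s_{j-1}+y_j\le 1 && \text{for } j=1,\ldots,n, \label{lp2}\\
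& s_j+w_{p,j}\le 1 && \text{for every position } j \text{ and every window } p. \label{lp3}
\end{align}
The constraints (\ref{lp2}) say that each letter of $B$ is used at most once.
The constraints (\ref{lp3}) are the strengthening mentioned in the introduction.

\begin{lemma}
\label{lem:lp}
The LP is feasible for every shift, and for some shift its optimum is at least $(1-1/L)\,\OPT$.
\end{lemma}
\begin{proof}
Fix an optimal compatible matching $M^*$ and a shift.
Let $C_p$ consist of the edges of $M^*$ at the window $p$. Set $x_{p,C_p}=1$, and set all other variables to $0$.
Edges at different windows are not parallel, so two positions covered by different $C_p$ differ by at least $2$.
Thus at most one $C_p$ covers a position in $\{j-1,j\}$.
Since it cannot both stop at $j-1$ and cover $j$, (\ref{lp2}) holds.
If $s_j=0$, then (\ref{lp3}) is trivial.
Otherwise $s_j=y_j=1$, and (\ref{lp2}) gives $s_{j-1}=y_{j+1}=0$, so that $w_{p,j}=0$ for all $p$.

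The objective value is the number of edges of $M^*$ that survive the deletion.
Each edge is lost for exactly one of the $L$ shifts, so some shift loses at most $\OPT/L$ edges.
\end{proof}

\subsection{Operation {\sc Trim}}
Suppose that a configuration $C_p$ has been chosen for every window $p$.
A position is {\em covered} if some $C_p$ covers it, and it is a {\em stop} if some $C_p$ stops at it.
A covered position $j$ is {\em safe} if
\begin{enumerate}
\item $j-1$ is not a stop, and
\item $j$ is not a stop or $j+1$ is not covered.
\end{enumerate}
For $\pi\in\{0,1\}$, let $J_\pi$ consist of the covered positions of parity $\pi$ and the safe positions of the other parity.
For each maximal interval of $J_\pi$, the operation {\sc Trim} takes a configuration $C_p$ that covers the first position of the interval,
and puts into a set $M_\pi$ the edges of $C_p$ whose positions lie in the interval.
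It returns the larger of $M_0$ and $M_1$.
Define
\[
Z=\tfrac12\big(\text{number of covered positions}+\text{number of safe positions}\big).
\]

\begin{lemma}
\label{lem:trim}
The operation {\sc Trim} returns a compatible matching of size at least $Z$.
\end{lemma}
\begin{proof}
If $j$ and $j+1$ both lie in $J_\pi$, then both are covered and one of them is safe.
In either case $j$ is not a stop.
Therefore a configuration $C_p$ covering the first position of an interval of $J_\pi$ covers the whole interval, and $|M_\pi|=|J_\pi|$.
The size bound follows from $|J_0|+|J_1|=2Z$.

Two edges of $M_\pi$ at the same window belong to one configuration, so they are compatible.
Two edges $e_{i,j},e_{i',j'}\in M_\pi$ at different windows have $|i-i'|\ge 2$.
They were taken for different maximal intervals of $J_\pi$, so $|j-j'|\ge 2$ as well.
\end{proof}

\subsection{The LP rounding algorithm $\LR$}
\label{sec3.3}
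Given an LP solution, {\em random rounding} lets every window $p$ independently choose $C_p=C$ with probability $x_{p,C}$.
For a fixed position $j$, consider the events
\begin{align*}
U_p&:\ C_p \text{ stops at } j-1, & S_p&:\ C_p \text{ stops at } j,\\
T_p&:\ C_p \text{ covers both } j \text{ and } j+1, & V_p&:\ C_p \text{ covers } j+1,
\end{align*}
and let $U,S,T,V$ be their respective unions over all $p$.
We denote complements by bars and intersections by juxtaposition.
The position $j$ is covered exactly when $S$ or $T$ occurs, and
\begin{equation}
\label{eq:safe}
\Pr[j \text{ is safe}]=\Pr[\bar U\bar S T]+\Pr[\bar U S\bar V].
\end{equation}
The right-hand side equals $\Pr[\bar U\bar S]-\Pr[\bar U\bar S\bar T]+\Pr[\bar U\bar V]-\Pr[\bar U\bar S\bar V]$.
Each of these four terms is a product over the windows, and so is $\Pr[\bar S\bar T]$.
Hence $\Ex[Z]$ can be computed exactly in $n^{O(L)}$ time, also after the configurations of some windows have been fixed.

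The algorithm $\LR$ does the following for each of the $L$ shifts.
It applies {\sc Relax}.
It then goes through the windows, and fixes for each a configuration that maximizes the expectation of $Z$ given the choices made so far.
This expectation never decreases, so in the end $Z$ is at least its initial expectation.
Finally it applies {\sc Trim}.
The output is the largest of the $L$ matchings obtained.
The LP has $O(n^L)$ variables and $O(n^2)$ constraints, so Lemma~\ref{lem:trim} gives the next theorem.

\begin{theorem}
\label{thm:time}
The algorithm $\LR$ is deterministic and runs in $n^{O(L)}$ time.
For every shift, the size of its output is at least the value $\Ex[Z]$ under random rounding of the computed LP solution.
\end{theorem}

\section{Approximation ratio analysis for the algorithm $\LR$}
\label{sec4}
Fix a shift and a feasible LP solution.
We show by amortization that random rounding satisfies $2\,\Ex[Z]\ge 1.053\sum_j y_j$.

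\subsection{The amortization scheme}
Every position $j$ starts with $\Pr[j\text{ is covered}]+\Pr[j\text{ is safe}]$ tokens, so that there are $2\,\Ex[Z]$ tokens in total.
Let $\sigma_j$ be the concentration of the vector $(y_{p,j})_p$; in particular $\sigma_0=\sigma_n=0$.
By Observation~\ref{obs:sigma},
\[
\Pr[j\text{ is covered}]=1-\ee^{-y_j}+\ee^{-y_j}\sigma_j .
\]
The position $j$ gives the last term away.
It sends $\ee^{-1}\sigma_j$ tokens to $j+1$ and $(\ee^{-y_j}-\ee^{-1})\sigma_j$ tokens to $j-1$.
Both amounts are non-negative because $y_j\le 1$, and tokens sent to $0$ or $n$ are discarded.
Let $R_j$ be the amount that $j$ receives, and let $\omega(j)$ be the amount it holds in the end. Then
\begin{equation}
\label{eq:omega}
\omega(j)=1-\ee^{-y_j}+\Pr[j\text{ is safe}]+R_j
\qquad\text{and}\qquad
2\,\Ex[Z]\ge\sum_j\omega(j).
\end{equation}
Since $y_{j+1}\le 1-s_j$ by (\ref{lp2}), we have
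\begin{equation}
\label{eq:R}
R_j\ \ge\ \ee^{-1}\big(\sigma_{j-1}+(\ee^{s_j}-1)\,\sigma_{j+1}\big).
\end{equation}

Our goal is to prove $\omega(j)\ge 1.053\,y_j$ for every position $j$.
This is clear when $y_j=0$, so we fix a position $j$ with $y_j>0$ and write
\[
y=y_j,\quad s=s_j,\quad t=y-s,\qquad
q=1-\ee^{-y},\quad g=1-\ee^{-s},\quad \tau=1-\ee^{-t}.
\]
Thus $0\le s\le y\le 1$ and $(1-g)\tau=q-g$.
For the events of Section~\ref{sec3.3}, put
\[
u_p=\Pr[U_p]=s_{p,j-1},\qquad v_p=\Pr[V_p]=y_{p,j+1},\qquad w_p=\Pr[U_p\cup V_p]=w_{p,j},
\]
and let $\mathbf{u},\mathbf{v},\mathbf{w}$ be the corresponding vectors.
The constraints (\ref{lp2}) and (\ref{lp3}) give
\begin{equation}
\label{eq:mass}
\sum_p u_p\le 1-y,\qquad \sum_p w_p\le (1-y)+(1-s),\qquad w_p\le 1-s\ \text{ for all } p.
\end{equation}

\subsection{A lower bound on the probability that $j$ is safe}
Let $\alpha=\Pr[\bar U]$ and $z=\Pr[\bar U\bar V]$, and let $z_0=\ee^{y+s-2}$.

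\begin{lemma}
\label{lem:room}
We have
\[
\alpha\ge y,\qquad \alpha\ge \ee^{y-1}(1-\sigma_{j-1}),\qquad z\ge z_0\big(1-\sigma(\mathbf{w})\big),\qquad z\ge ys .
\]
\end{lemma}
\begin{proof}
The first inequality is the union bound.
The second and the third follow from Observation~\ref{obs:sigma} and (\ref{eq:mass}),
where $\sigma(\mathbf{u})\le\sigma_{j-1}$ because $u_p\le y_{p,j-1}$.

For the last one, consider $z=\prod_p(1-w_p)$.
As long as two entries of $\mathbf{w}$ lie strictly between $0$ and $1-s$,
move mass from the smaller to the larger until one of them reaches $0$ or $1-s$.
This keeps the sum and does not increase the product.
If in the end no entry equals $1-s$, then at most one entry is non-zero, and the product is at least $s\ge ys$.
Otherwise one factor equals $s$.
The other entries then sum to at most $1-y$, so their factors multiply to at least $y$.
\end{proof}

\begin{lemma}
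\label{lem:safe}
The probability $\gamma=\Pr[S\mid\bar U]$ satisfies $g\le\gamma\le s/y$, and
\[
\Pr[j\text{ is safe}]\ \ge\ \alpha(1-\gamma)\tau+\gamma z .
\]
\end{lemma}
\begin{proof}
We have $\gamma\le\Pr[S]/\alpha\le s/y$.
Each of the events $\bar U$, $\bar U\bar S$ and $\bar U\bar V$ restricts every window separately,
so the windows remain independent when we condition on it.
For a single window, the events $U_p,S_p,T_p$ are pairwise disjoint, and $S_p$ is also disjoint from $V_p$.
Therefore
\[
\gamma=1-\prod_p\Big(1-\frac{s_{p,j}}{1-u_p}\Big)\ \ge\ 1-\prod_p(1-s_{p,j})\ \ge\ g .
\]
In the same way, conditioning on $\bar U\bar S$ does not decrease the probability of any $T_p$, and $\sum_p\Pr[T_p]=t$.
Hence $\Pr[\bar U\bar S T]\ge\Pr[\bar U\bar S]\,\tau=\alpha(1-\gamma)\tau$.
Given $\bar U\bar V$, the event $S_p$ has probability $s_{p,j}/(1-w_p)\ge s_{p,j}/(1-u_p)$.
Hence $\Pr[\bar U S\bar V]\ge\gamma z$.
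Each of these two bounds is trivial if the event conditioned on has probability $0$.
The lemma now follows from (\ref{eq:safe}).
\end{proof}

\subsection{A lower bound on the tokens received by $j$}
By Lemma~\ref{lem:room}, $z$ can fall well below $z_0$ only if $\mathbf{w}$ is concentrated.
We show that $j$ is then compensated by its neighbors.

\begin{lemma}
\label{lem:scalar}
If $u,v,w\in[0,1]$ and $w\le u+v$, then
\[
\Big(1-\frac w3\Big)\,g\,f(w)\ \le\ f(u)+(\ee^s-1)f(v).
\]
\end{lemma}
\begin{proof}
We may assume $g>0$. Since $f$ is increasing, we may also assume $u+v=w$.
Write $f(x)=x^2\psi(x)$, where
\[
\psi(x)=\int_0^1\xi\,\ee^{\xi x}\,d\xi=\sum_{r\ge0}\psi_r x^r,\qquad \psi_r=\frac1{r!\,(r+2)} .
\]
The power series of $(1-w/3)\psi(w)$ starts with $\frac12+\frac16w+\frac1{72}w^2$.
Its later coefficients are negative, since $\psi_r/\psi_{r-1}=\frac{r+1}{r(r+2)}<\frac13$ for $r\ge3$.
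On the other hand, $\psi(w/2)\ge\frac12+\frac16w+\frac1{32}w^2$.
It follows that $(1-w/3)f(w)\le 4f(w/2)$.

As a mixture of exponentials, $\psi$ is log-convex.
So $\sqrt{\psi}$ is convex, positive and increasing, and $\sqrt{f(x)}=x\sqrt{\psi(x)}$ is convex on $[0,1]$.
Together with the Cauchy--Schwarz inequality, this gives
\[
4f(w/2)\le\Big(\sqrt{f(u)}+\sqrt{f(v)}\Big)^2\le\frac{f(u)}{g}+\frac{f(v)}{1-g}.
\]
Multiply by $g$ and use $g/(1-g)=\ee^s-1$.
\end{proof}

Define
\[
\theta=\frac{2+s}{3\ee}\qquad\text{and}\qquad c=\min\{z_0,\theta\}\cdot\Big(1-\frac{ys}{z_0}\Big).
\]

\begin{lemma}
\label{lem:comp}
We have $gz+R_j\ge g\,(ys+c)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:scalar} to $u_p,v_p,w_p$, and note that $1-w_p/3\ge(2+s)/3$ by (\ref{eq:mass}).
Multiply the result by $\prod_{p'<p}(1-f(w_{p'}))$.
As $w_{p'}\ge\max\{u_{p'},v_{p'}\}$, this product is at most the corresponding products for $\mathbf{u}$ and for $\mathbf{v}$.
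Summing over $p$ therefore yields
\[
\frac{2+s}{3}\,g\,\sigma(\mathbf{w})\ \le\ \sigma(\mathbf{u})+(\ee^s-1)\sigma(\mathbf{v})\ \le\ \sigma_{j-1}+(\ee^s-1)\sigma_{j+1}.
\]
By (\ref{eq:R}), we obtain $R_j\ge g\theta\sigma(\mathbf{w})$.

Next, average the two bounds on $z$ in Lemma~\ref{lem:room}, with the weight $\min\{z_0,\theta\}/z_0$ on the first of them.
This gives $z\ge ys+c-\min\{z_0,\theta\}\,\sigma(\mathbf{w})$, and the lemma follows.
\end{proof}

We can now bound $\omega(j)$ in terms of $y$ and $s$ alone.

\begin{lemma}
\label{lem:two}
The following bounds hold.
\begin{align}
\omega(j)&\ \ge\ (1+y)\,q-g\,(y-ys-c) && \text{if } s\ge\tau, \label{eq:F1}\\
\omega(j)&\ \ge\ q+t\tau+s^2+gc && \text{if } s<\tau, \label{eq:F2}\\
\omega(j)&\ \ge\ q+\ee^{y-1}\,t\tau/y+s^2 && \text{if } s<\tau \text{ and } y\le 0.2. \label{eq:F3}
\end{align}
\end{lemma}
\begin{proof}
By (\ref{eq:omega}) and Lemma~\ref{lem:safe}, we have $\omega(j)\ge q+\alpha(1-\gamma)\tau+\gamma z+R_j$.
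Split $\gamma z=(\gamma-g)z+gz$, and use $\alpha\ge y$, $z\ge ys$ and Lemma~\ref{lem:comp}. We get
\[
\omega(j)\ \ge\ q+y\tau+\gamma y(s-\tau)+gc .
\]
If $s\ge\tau$, substitute $\gamma\ge g$ to obtain (\ref{eq:F1}).
If $s<\tau$, substitute $\gamma\le s/y$ to obtain (\ref{eq:F2}).

For (\ref{eq:F3}) we spend the received tokens on $\alpha$ instead of $z$.
When $y\le0.2$ we have $\ee^{y}\tau\le\ee^y-1\le1$, and so $R_j\ge\ee^{-1}\sigma_{j-1}\ge\ee^{y-1}\tau\sigma_{j-1}$.
The second and the last inequality of Lemma~\ref{lem:room} then give $\omega(j)\ge q+\ee^{y-1}(1-\gamma)\tau+\gamma ys$.
This expression decreases in $\gamma$, since $\ee^{y-1}\ge y$ and $\tau>s$.
Substituting $\gamma\le s/y$ gives (\ref{eq:F3}).
\end{proof}

It remains to estimate three explicit functions.
Since $z_0\ge(y+s)/\ee$, the definition of $c$ gives
\begin{equation}
\label{eq:c}
c=z_0-ys\quad\text{if } z_0\le\theta,\qquad\qquad
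c\ge\frac{2+s}{3}\Big(\frac1\ee-\frac{ys}{y+s}\Big)\quad\text{if } z_0>\theta .
\end{equation}

\subsection{A lower bound on $\omega(j)$ when $s\ge\tau$}
Let
\[
P(y)=\frac{(1+y)(1-\ee^{-y})}{y}=1+\int_0^1 \xi y\,\ee^{-\xi y}\,d\xi .
\]
On $[0,1]$, the function $x\ee^{-x}$ is increasing, concave, and at least $x-x^2$.
Hence $P$ is concave and $P(y)\ge1+y/2-y^2/3$.
Also, $yP(y)$ is convex, as its derivative is $1+y\ee^{-y}$.

\begin{lemma}
\label{lem:case1}
If $s\ge\tau$, then $\omega(j)\ge1.053\,y$.
\end{lemma}
\begin{proof}
We use (\ref{eq:F1}) and distinguish three cases.

\medskip\noindent
{\em Case 1: $z_0\le\theta$ and $y\le0.2$.}
Here (\ref{eq:F1}) reads $\omega(j)/y\ge P(y)+(g/y)(z_0-y)$.
From $s\ge\tau\ge0.9\,t$ we get $s\ge0.47\,y$, and then $0.9\,s\le g\le s$ gives $0.42\le g/y\le1$.
Moreover, $P(y)\ge1+0.43\,y$ and $z_0\ge\ee^{-2}(1+1.47\,y)\ge0.135+0.19\,y$. Thus
\[
\omega(j)/y\ \ge\ 1+0.43\,y+(g/y)(0.135-0.81\,y).
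\]
The right-hand side is linear in $g/y$.
It is at least $1.056$ when $g/y=0.42$, and it equals $1.135-0.38\,y\ge1.059$ when $g/y=1$.

\medskip\noindent
{\em Case 2: $z_0\le\theta$ and $y\ge0.2$.}
From $\ee^{y+s-1}\le(2+s)/3\le\frac23\ee^s$ we get $y<0.6$.
By the AM--GM inequality,
\[
g\,(y-z_0)=y+\ee^{y-2}-y\ee^{-s}-\ee^{y-2}\ee^{s}\ \le\ \big(\sqrt y-\ee^{y/2-1}\big)^2 .
\]
The function $\sqrt y-\ee^{y/2-1}$ is concave and is positive at $0.2$ and at $0.6$, so it is positive in between.
It is at most $0.526\,y-0.026$, because $\sqrt y\le\frac34y+\frac13$ and $\ee^{y/2-1}\ge\ee^{-0.8}(0.8+y/2)$. Thus
\[
\omega(j)/y\ \ge\ P(y)-(0.526\,y-0.026)^2/y .
\]
The right-hand side is concave in $y$. It exceeds $1.056$ at $y=0.2$ and $1.063$ at $y=0.6$.

\medskip\noindent
{\em Case 3: $z_0>\theta$.}
Since $\ee^s/(2+s)$ is increasing and $s\le y$, we have $\ee^{2y-1}/(2+y)>1/3$.
The left-hand side increases in $y$ and is below $1/3$ at $y=0.38$, so $y>0.38$.
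Next, $ys/(y+s)\le0.2\,y+0.306\,s$, because the quadratic form $0.2\,y^2-0.494\,ys+0.306\,s^2$ has a negative discriminant.
By (\ref{eq:c}),
\[
y-ys-c\ \le\ N(y,s):=y(1-s)-\frac{2+s}{3}\,(0.3678-0.2\,y-0.306\,s).
\]
Let $\ell(y)$ be the tangent to the convex function $yP(y)-1.053\,y$ at $y=0.55$.
It satisfies $\ell(0.38)>0.0316$ and $\ell(1)>0.1955$.
It suffices to prove $gN(y,s)\le\ell(y)$ for $y\in[0.38,1]$ and $s\in[0,1]$.
Both sides are linear in $y$, so we only need to consider $y=0.38$ and $y=1$.
There is nothing to prove where $N<0$.
Elsewhere we use $g\le s/(1+s/2)$ from (\ref{eq:std}), which reduces the task to
\begin{equation}
\label{eq:cubics}
sN(0.38,s)\le0.0316\,(1+s/2)\qquad\text{and}\qquad sN(1,s)\le0.1955\,(1+s/2).
\end{equation}
Expanding $N$ gives
\[
N(0.38,s)\le0.1855-0.2732\,s+0.102\,s^2,\qquad N(1,s)\le0.8882-0.8519\,s+0.102\,s^2 .
\]
So the slacks of the two inequalities in (\ref{eq:cubics}) are, respectively, at least
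\begin{align*}
&(s-0.4)^2(0.1916-0.102\,s)+0.000944-0.0001\,s,\\
&(s-0.5)^2(0.7499-0.102\,s)-0.01505\,(s-0.5)+0.0005 .
\end{align*}
The first expression is clearly positive on $[0,1]$.
The second is at least $0.6\,x^2-0.01505\,x+0.0005$ with $x=s-0.5$, and this quadratic has no real root.
This proves the lemma.
\end{proof}

\subsection{A lower bound on $\omega(j)$ when $s<\tau$}
In this subsection $s<\tau\le t$, and hence $s<y/2<t$.
Let
\[
\lambda(y)=\min\{0.135,\ 0.22-0.2\,y\}.
\]

\begin{lemma}
\label{lem:lambda}
If $s<\tau$ and $y\ge0.2$, then $gc\ge\lambda(y)\,s$.
\end{lemma}
\begin{proof}
Put $m=y+s$, so that $s\le m/3$ and $m\ge0.2$.

Suppose first that $z_0\le\theta$.
Then $\ee^{m-1}/(6+m)\le1/9$.
The left-hand side increases in $m$ and exceeds $1/9$ at $m=0.72$, so $m<0.72$.
Hence $s<0.24$ and $g\ge0.88\,s$.
We have $c=z_0-s(m-s)\ge\ee^{m-2}-2m^2/9$.
This function of $m$ is concave on $[0.2,0.72]$ and exceeds $0.156$ at both ends.
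Thus $gc\ge0.88\cdot0.156\,s\ge0.135\,s$.

Suppose next that $z_0>\theta$.
We have $ys/(y+s)\le y/3<1/\ee$.
Since $s\le1/2$, we also have $g\,(2+s)\ge2s-s^3/2\ge15s/8$.
By (\ref{eq:c}), $gc\ge\frac58\,(1/\ee-y/3)\,s\ge(0.22-0.2\,y)\,s$.
\end{proof}

\begin{lemma}
\label{lem:case2}
If $s<\tau$, then $\omega(j)\ge1.053\,y$.
\end{lemma}
\begin{proof}
{\em Case 1: $y\le0.2$.}
Here $\tau\ge0.9\,t$ and $\ee^{y-1}\ge y+0.249$.
So (\ref{eq:F3}) gives $\omega(j)\ge q+\kappa t^2+s^2$, where $\kappa=0.9\,(y+0.249)/y\ge1$.
From $t\ge y/2$ and $t^2+s^2\ge y^2/2$ we get
\[
\kappa t^2+s^2\ \ge\ (\kappa+1)\,y^2/4\ \ge\ 0.475\,y^2+0.056\,y .
\]
Bounding $q$ by (\ref{eq:std}), we conclude that $\omega(j)/y\ge1.056-0.025\,y+y^2/8\ge1.054$.

\medskip\noindent
{\em Case 2: $y\ge0.2$.}
The function $t\tau=t(1-\ee^{-t})$ is convex on $[0,1]$.
Its tangent at a point $x\in[0,1]$ gives $t\tau\ge\mu t-\nu$, where $\mu=1-(1-x)\ee^{-x}$ and $\nu=x^2\ee^{-x}$.
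By (\ref{eq:F2}) and Lemma~\ref{lem:lambda},
\[
\omega(j)\ \ge\ q+\mu(y-s)-\nu+s^2+\lambda(y)\,s .
\]
Minimizing the right-hand side over all real $s$, we obtain
\[
\omega(j)-1.053\,y\ \ge\ \Phi_x(y):=1-\ee^{-y}+(\mu-1.053)\,y-\nu-\tfrac14\big(\mu-\lambda(y)\big)^2 .
\]
When $\mu>0.135$, the function $\mu-\lambda(y)$ is positive and convex, and so $\Phi_x$ is concave.
It is then enough to check $\Phi_x$ at the two ends of an interval.
The following table does this for four intervals that cover $[0.2,1]$; the values of $\mu$ and $\nu$ are rounded.
\[
\begin{array}{c|c|c|c|c|c}
[y_1,y_2] & x & \mu & \nu & \Phi_x(y_1) & \Phi_x(y_2)\\ \hline
{[0.20,\,0.28]} & 0.15 & 0.268398 & 0.019366 & >0.0005 & >0.0007\\
{[0.28,\,0.45]} & 0.22 & 0.374035 & 0.038842 & >0.0009 & >0.0030\\
{[0.45,\,0.70]} & 0.35 & 0.541953 & 0.086324 & >0.0036 & >0.0059\\
{[0.70,\,1.00]} & 0.50 & 0.696735 & 0.151633 & >0.0072 & >0.0097
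\end{array}
\]
This proves the lemma.
\end{proof}

\subsection{An upper bound on the approximation ratio}
By Lemmas~\ref{lem:case1} and~\ref{lem:case2}, every position $j$ ends with at least $1.053\,y_j$ tokens.
Consider the shift provided by Lemma~\ref{lem:lp}.
By Theorem~\ref{thm:time} and (\ref{eq:omega}), the output of the algorithm $\LR$ has size at least
\[
\Ex[Z]\ \ge\ \frac12\sum_j\omega(j)\ \ge\ \frac{1.053}{2}\sum_j y_j\ \ge\ \frac{1.053}{2}\Big(1-\frac1L\Big)\OPT .
\]
The resulting ratio is below $2$ for $L=20$, and below $1.9$ for $L=3000$.
This establishes our main result.

\begin{theorem}
\label{thm:main}
For every integer $L\ge2$, the algorithm $\LR$ runs in $n^{O(L)}$ time and has an approximation ratio of at most $\frac{2}{1.053}\cdot\frac{L}{L-1}$.
In particular, {\sc MCBM} and {\sc Max-Duo} both admit a deterministic polynomial-time $1.9$-approximation.
\end{theorem}

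\section{Lower bounds on the rounding gap for the algorithm $\LR$}
\label{sec5}
The {\em rounding gap} of an LP solution is $\OPT$ divided by the expected size of
a largest compatible matching contained in $\bigcup_p C_p$ under random rounding.
It limits every analysis that bounds this expectation for an arbitrary optimal LP solution, whatever operation replaces {\sc Trim}.
It is not an integrality gap, and the derandomized algorithm may do better on the same instance.

Both instances below have the following form.
Let $L=2r$, and use the shift $0$.
Each side of the graph has $mL$ vertices, so there are $m$ windows.
The edge $e_{i,j}$ is present exactly when $i$ is odd.
No two edges are parallel, so a compatible matching never uses two consecutive positions.
Conversely, for every window and every set of $r$ pairwise non-consecutive positions, some configuration covers exactly this set.
Every window has $r$ vertices of odd index, so the LP value is at most $mr$.
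The edges $e_{i,i}$ with odd $i$ show that $\OPT=mr$.

\subsection{An instance for the LP without the constraints (\ref{lp3})}
\begin{theorem}
\label{thm:lb1}
If the constraints (\ref{lp3}) are omitted, then an optimal LP solution can have a rounding gap of at least $2r/(r+1)$,
which tends to $2$ as $L$ grows.
\end{theorem}
\begin{proof}
Take $m=2$.
The first window covers either all positions congruent to $1$ or all positions congruent to $3$ modulo $4$, each with probability $1/2$.
The second window does the same with the residues $2$ and $0$.
Then $y_j=s_j=1/2$ at every position, so (\ref{lp1}) and (\ref{lp2}) hold and the objective value is $2r$.
In every outcome, the covered positions form two residue classes that are consecutive modulo $4$.
At most $r+1$ of these positions are pairwise non-consecutive.
\end{proof}

This solution has $s_2+w_{1,2}=3/2$, so the constraints (\ref{lp3}) exclude it.

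\subsection{An instance for the full LP}
\begin{theorem}
\label{thm:lb2}
For every sufficiently large even $L$, an optimal solution of the full LP can have a rounding gap greater than $1.857$.
\end{theorem}
\begin{proof}
Take $m=3h$, and cut the $6hr$ positions into $2h$ segments of length $3r$.
Assign $h$ windows to each residue modulo $3$.
Every window picks a segment uniformly at random and covers the $r$ positions of its residue in that segment.
Then $y_j=s_j=1/2$ and $w_{p,j}\le1/(2h)$.
So the solution is feasible, and its value $3hr$ is optimal.

In a fixed segment, the three residue classes are covered independently, each with probability $\rho=1-(1-\frac1{2h})^h$.
The segment contributes at most $r+1$ edges if one or two classes are covered, and at most $3r/2+1$ edges if all three are.
Hence the expected size of a largest compatible matching in $\bigcup_p C_p$ is at most
\[
2h\Big(r\big(1-(1-\rho)^3+\rho^3/2\big)+1\Big)=\Big(2\rho-2\rho^2+\rho^3+\frac2{3r}\Big)\OPT .
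\]
As $h$ and $r$ grow, the factor in front of $\OPT$ tends to $(1-\ee^{-1/2})(1+\ee^{-1})<0.5383<1/1.857$.
\end{proof}

\section{Conclusions}
\label{sec6}
We have given a deterministic $1.9$-approximation for the {\sc MCBM} and {\sc Max-Duo} problems.
It improves on the ratio $35/12$ of Xu {\it et al.}~\cite{XCLL17} and on the ratio $2+\epsilon$ of Dudek {\it et al.}~\cite{DGO17}.
The gain comes from a configuration LP with the additional constraints (\ref{lp3}),
and from an amortization in which a concentrated position compensates its two neighbors.

The exponent of the running time is large, and it would be useful to have a fast algorithm with a ratio below $2$.
By Theorem~\ref{thm:lb2}, a sharper analysis of independent rounding cannot by itself bring the ratio below $1.857$.
To go further, one could strengthen the LP, correlate the choices of different windows,
or reuse the duos of $A$ that the operation {\sc Trim} sets free.
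Finally, our amortization moves tokens between positions and so relies on all edges having the same value.
We leave open whether a ratio below $2$ is possible when the edges are weighted.

\begin{thebibliography}{99}

\bibitem{BCC16}
N.~Boria, G.~Cabodi, P.~Camurati, M.~Palena, P.~Pasini, and S.~Quer.
A 7/2-approximation algorithm for the maximum duo-preservation string mapping problem.
In {\em CPM 2016}, LIPIcs 54, 11:1--11:8.

\bibitem{BGPM21}
N.~Boria, L.~Gourv\`es, V.~Th.~Paschos, and J.~Monnot.
The maximum duo-preservation string mapping problem with bounded alphabet.
In {\em WABI 2021}, LIPIcs 201, 5:1--5:12.

\bibitem{BKL14}
N.~Boria, A.~Kurpisz, S.~Lepp\"anen, and M.~Mastrolilli.
Improved approximation for the maximum duo-preservation string mapping problem.
In {\em WABI 2014}.

\bibitem{Bru16}
B.~Brubach.
Further improvement in approximating the maximum duo-preservation string mapping problem.
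In {\em WABI 2016}.

\bibitem{CVZ14}
C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen.
Submodular function maximization via the multilinear relaxation and contention resolution schemes.
{\em SIAM Journal on Computing}, 43, 2014.

\bibitem{CCS14}
W.~Chen, Z.~Chen, N.~F.~Samatova, L.~Peng, J.~Wang, and M.~Tang.
Solving the maximum duo-preservation string mapping problem with linear programming.
{\em Theoretical Computer Science}, 530, 2014.

\bibitem{COR06}
J.~Chuzhoy, R.~Ostrovsky, and Y.~Rabani.
Approximation algorithms for the job interval selection problem and related scheduling problems.
{\em Mathematics of Operations Research}, 31:730--738, 2006.

\bibitem{CM07}
G.~Cormode and S.~Muthukrishnan.
The string edit distance matching problem with moves.
{\em ACM Transactions on Algorithms}, 3, 2007.

\bibitem{Cyg13}
M.~Cygan.
Improved approximation for 3-dimensional matching via bounded pathwidth local search.
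In {\em FOCS 2013}.

\bibitem{DGO17}
B.~Dudek, P.~Gawrychowski, and P.~Ostropolski-Nalewaja.
A family of approximation algorithms for the maximum duo-preservation string mapping problem.
In {\em CPM 2017}, LIPIcs 78, 10:1--10:14. arXiv:1702.02405.

\bibitem{GKZ04}
A.~Goldstein, P.~Kolman, and J.~Zheng.
Minimum common string partition problem: Hardness and approximations.
In {\em ISAAC 2004}.

\bibitem{HM26}
M.~Hajiaghayi and D.~Mittal.
Settling the approximability of $k$-set packing, $k$-dimensional matching, and $k$-matroid intersection.
arXiv:2612.07662, 2026.

\bibitem{HM85}
D.~S.~Hochbaum and W.~Maass.
Approximation schemes for covering and packing problems in image processing and VLSI.
{\em Journal of the ACM}, 32, 1985.

\bibitem{Rag88}
P.~Raghavan.
Probabilistic construction of deterministic algorithms: Approximating packing integer programs.
{\em Journal of Computer and System Sciences}, 37, 1988.

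\bibitem{XCL17b}
Y.~Xu, Y.~Chen, G.~Lin, T.~Liu, T.~Luo, and P.~Zhang.
A $(1.4+\epsilon)$-approximation algorithm for the 2-Max-Duo problem.
In {\em ISAAC 2017}, LIPIcs 92, 66:1--66:12.

\bibitem{XCLL17}
Y.~Xu, Y.~Chen, T.~Luo, and G.~Lin.
A local search 2.917-approximation algorithm for duo-preservation string mapping.
arXiv:1702.01877, 2017.

\end{thebibliography}

\end{document}
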